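\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\pq}{\partial^{\mathrm q}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
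\DeclareMathOperator{\lip}{lip}

\begin{document}
\title{De Giorgi's measure and the representation of perimeter in metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 31E05, 26B30, 49J45.
\hfill\break {\it Keywords\,}: metric measure space, set of finite perimeter, De Giorgi measure, capacity, thin obstacle, pointwise approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete separable metric measure space, with no doubling or Poincar\'e assumption, we show that the perimeter of every set is a restriction of one half of De Giorgi's measure, up to a term that is absolutely continuous with respect to one finite measure depending only on the space. For functions of bounded variation whose jump set is not charged by this exceptional measure, we obtain the exact relaxation of the thin obstacle problem and a pointwise approximation from above with no loss of energy. The exceptional measure vanishes in $\RCD(K,\infty)$ spaces and in Carnot groups.
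\end{abstract}

\section{Introduction}

In $\R^n$, the perimeter of a set is obtained by restricting one fixed measure, $\cH^{n-1}$, to its measure-theoretic boundary. By a \emph{PI space} we mean a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality. In such spaces Ambrosio \cite{A} proved the substitute $P(E,\cdot)=\theta_E\,\cH|_{\partial^*E}$, where $\cH$ is the codimension one Hausdorff measure. The density $\theta_E$ lies between two positive constants, but it depends on $E$. Its independence of $E$ is an additional hypothesis in \cite{AMP}, which has been verified by blow-up analysis in special classes such as $\RCD(K,N)$ spaces \cite{BPS}.

Exact Euclidean formulas therefore tend to become estimates. Lahti \cite[Theorem 1.2]{L} showed that in a PI space, the upper representative $u^\vee$ of a function of bounded variation (BV) is a pointwise limit of Newton-Sobolev functions $w_i\ge u^\vee$ with
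\begin{equation}\label{eq:lahti}
\limsup_{i\to\infty}\int_\Om g_{w_i}\,d\mu\le \|Du\|(\Om)+C_a\|Du\|^j(\Om).
\end{equation}
The last term, which involves the whole jump part, is absent in $\R^n$ \cite{CDLP,CCM}, but an example in \cite{L} shows that it cannot be omitted in general. The same constant enters his capacity estimate for $1$-strict subsets, \cite[Theorem 1.1]{L}. Beyond PI spaces the various definitions of BV are known to agree \cite{ADM,APS}, but we know of no general representation of the perimeter by a measure that is independent of the set.

In this paper we show that the Euclidean formulas hold exactly in \emph{every} complete separable metric measure space $(X,d,\mu)$, apart from a small exceptional part that depends only on the space. The role of $2\cH^{n-1}$ is played by \emph{De Giorgi's measure}
\[
\cG(A):=\sup_{\kappa\ge1}\ \inf\big\{\kappa\|v\|_{L^1(X)}+\|Dv\|(X):\ v\ge1\text{ a.e. in a neighborhood of }A\big\}.
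\]
It originates in the study of thin obstacles \cite{DCP,CDLP}. A version of it in PI spaces was shown to be comparable to $\cH$ in \cite{KKST}. The boundary $\pq E$, the representatives $u^\wedge,u^\vee$ and the jump set $S_u$ will be defined by means of capacity, see Definition \ref{def:boundary}. For BV functions on a PI space they are the usual objects, up to $\cH$-negligible sets.

\begin{theorem}\label{thm:main}
There is a finite Borel measure $\omega$ on $X$ such that whenever $\chi_E\in\BV(X)$,
\begin{equation}\label{eq:main}
P(E,\cdot)=\tfrac12\,\cG|_{R_E}+h_E\,\omega
\end{equation}
for a Borel set $R_E$ with $\omega(R_E)=0$ and a function $h_E\in L^1(\omega)$. If $h_E=0$, one can take $R_E=\pq E$. Moreover, $\omega$ is absolutely continuous with respect to every other finite Borel measure for which a decomposition \eqref{eq:main} holds for all $E$.
\end{theorem}

Thus $\omega$ is unique up to mutual absolute continuity; we call it the \emph{wall measure}. Being finite, it charges only countably many level sets of any given function. On a weighted line it sits at jumps of the weight, see Example \ref{ex:line}. Away from the walls, the jump part of a BV function is $\frac12(u^\vee-u^\wedge)\cG|_{S_u}$ (Corollary \ref{cor:jump}), and we obtain the relaxation theorem that Carriero, Dal Maso, Leaci and Pascali \cite{CDLP} proved in $\R^n$.

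\begin{theorem}\label{thm:obstacle}
Let $u\in\BV(X)$ with $\omega(S_u)=0$ and let $\psi\colon X\to[-\infty,\infty]$ be a Borel function. Then
\[
\inf\Big\{\liminf_{i\to\infty}\int_X g_{w_i}\,d\mu\Big\}=\|Du\|(X)+\int_X(\psi-u^\vee)_+\,d\cG,
\]
where the infimum is over sequences $(w_i)\subset N^{1,1}(X)$ with $w_i\ge\psi$ q.e. and $w_i\to u$ in $L^1(X)$. If the infimum is finite, it is attained by a decreasing sequence that converges q.e. to $\max\{u^\vee,\psi\}$.
\end{theorem}

In PI spaces it follows that the loss in both theorems of \cite{L} is confined to one fixed set.

\begin{theorem}\label{thm:PI}
Let $X$ be a PI space. Then $\omega$ has the same null sets as $\cH|_W$ for a Borel set $W$ of $\sigma$-finite $\cH$-measure. The following hold, with $C$ depending only on the doubling and Poincar\'e constants.
\begin{enumerate}[(a)]
\item If $\chi_E\in\BV(X)$, then $P(E,A)=\frac12\cG(A\cap\partial^*E)$ for all Borel sets $A\subset X\setminus W$.
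\item If $\chi_E\in\BV(X)$, $I_E\subset D$ and $\rcapa_1(I_E,D)<\infty$, then $\rcapa_1(I_E,D)\le P(E,X)+CP(E,W)$.
\item If $\Om$ is open, $\mu(\Om)<\infty$ and $u\in\BV(\Om)$, then there are $w_i\in N^{1,1}(\Om)$ that converge to $u$ in $L^1(\Om)$, decrease everywhere in $\Om$ to the upper approximate limit of $u$, and satisfy
\[
\limsup_{i\to\infty}\int_\Om g_{w_i}\,d\mu\le\|Du\|(\Om)+C\|Du\|(W\cap\Om).
\]
\end{enumerate}
\end{theorem}

We do not determine $h_E$ or the exact loss on the walls. However, every BV function can be approximated from above without loss if and only if $\omega=0$, and then $P(E,X)=\frac12\cG(\pq E)$ for all measurable sets of finite measure (Corollary \ref{cor:equivalence}). This happens in two large classes, the first of which contains infinite-dimensional spaces.

\begin{theorem}\label{thm:nowalls}
We have $\omega=0$ if $X$ is an $\RCD(K,\infty)$ space, or if $X$ is a PI space on which the measure-preserving isometries act transitively, for example a Carnot group.
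\end{theorem}

The proofs use no blow-ups. We split each boundary into a part that can be pushed outward at no cost in perimeter and a part that cannot. The main step, Theorem \ref{thm:walls}, shows that two nearby sets cannot both be stuck unless they share perimeter, since otherwise their intersection would violate lower semicontinuity. By separability, countably many boundaries then account for all the stuck parts. The model is the classical fact that the one-sided lower limits of a function on $\R$ agree outside a countable set.

\section{Notation and definitions}\label{sec:notation}

We assume that $(X,d)$ is complete and separable, and that $\mu$ is a Borel measure which is positive and finite on balls. Nothing more is assumed before Section \ref{sec:applications}. Every finite Borel measure on $X$ is inner regular with respect to compact sets. We fix a countable base $\mathcal V$ of the topology that is closed under finite unions. We abbreviate $\|\cdot\|_{L^1}:=\|\cdot\|_{L^1(X)}$, and write $u_i\to u$ in $L^1$ whenever $\|u_i-u\|_{L^1}\to0$, even if $u$ is not integrable.

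Let $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, with the value $0$ at isolated points. For $u\in L^1_{\rm loc}(X)$ and open $\Om\subset X$, set
\[
\|Du\|(\Om):=\inf\Big\{\liminf_{i\to\infty}\int_\Om\lip f_i\,d\mu:\ f_i\in\mathrm{Lip}_{\rm loc}(\Om),\ f_i\to u\text{ in }L^1_{\rm loc}(\Om)\Big\}.
\]
This extends to a Borel measure. The space $\BV(X)$ consists of those $u\in L^1(X)$ with $\|Du\|(X)<\infty$. Let $\cE$ be the class of measurable sets $E$ for which $\chi_E$ or $\chi_{X\setminus E}$ is in $\BV(X)$. We write $P_E=P(E,\cdot):=\|D\chi_E\|$.

For the following standard facts see \cite{M,ADM,APS}. Let $u,v\in\BV(X)+\R$. A \emph{recovery sequence} for $u$ consists of bounded Lipschitz functions $f_i\to u$ in $L^1$ with $\int_X\lip f_i\,d\mu\to\|Du\|(X)$. Such sequences exist. When $0\le u\le1$, we always require $0\le f_i\le1$, and a recovery sequence for $E\in\cE$ means one for $\chi_E$. If $u_i\to u$ in $L^1$ and $\zeta\ge0$ is lower semicontinuous, then
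\begin{equation}\label{eq:lsc}
\int_X\zeta\,d\|Du\|\le\liminf_{i\to\infty}\int_X\zeta\,d\|Du_i\|.
\end{equation}
Hence for every recovery sequence and every bounded continuous $\zeta$,
\begin{equation}\label{eq:weak}
\int_X\zeta\lip f_i\,d\mu\to\int_X\zeta\,d\|Du\|.
\end{equation}
For Borel sets $A$ and bounded Lipschitz functions $f$ we have
\begin{gather}
\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt,\label{eq:coarea}\\
\|D\min\{u,v\}\|+\|D\max\{u,v\}\|\le\|Du\|+\|Dv\|,\label{eq:minmax}\\
\|D(fu)\|\le|f|\,\|Du\|+|u|\lip f\,\mu.\label{eq:leibniz}
\end{gather}

For $\kappa\ge1$ let $\|v\|_\kappa:=\kappa\|v\|_{L^1}+\|Dv\|(X)$. We call $v\in\BV(X)$ \emph{admissible} for $A\subset X$ if $v\ge1$ a.e. in a neighborhood of $A$, and we let $\capa^\kappa(A)$ be the infimum of $\|v\|_\kappa$ over such $v$. By truncation we may take $0\le v\le1$. Thus $\cG=\sup_\kappa\capa^\kappa$. We write $\capa:=\capa^1$, so that $\capa\le\capa^\kappa\le\kappa\capa$. These are outer capacities by definition.

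A set is \emph{polar} if its capacity is zero, and \emph{q.e.} means outside a polar set. Polar sets are $\mu$-negligible. A set $U$ is \emph{quasiopen} if there are open sets $G$ of arbitrarily small capacity such that $U\cup G$ is open; its complement is then \emph{quasiclosed}. A function is \emph{quasicontinuous} if it is finite and continuous when restricted to the complements of open sets of arbitrarily small capacity. Its strict superlevel and sublevel sets are then quasiopen.

The Newton-Sobolev space $N^{1,1}(X)$ consists of the pointwise defined integrable functions that have an integrable upper gradient, and $g_w$ denotes the minimal $1$-weak upper gradient. The space is complete for $\|w\|_{L^1}+\|g_w\|_{L^1}$. We have $g_f\le\lip f$ for Lipschitz $f$, and $g_w=g_z$ a.e. in $\{w=z\}$; see \cite[Chapters 1--2]{BB}. By \cite{ADM,APS}, $\|Dw\|(X)\le\int_Xg_w\,d\mu$. By \cite[Theorems 1.6 and 1.8]{EP}, each $w\in N^{1,1}(X)$ is quasicontinuous with respect to the Sobolev $1$-capacity, and hence also in the above sense.

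Finally, the cost of approximating $u\in\BV(X)+\R$ from above is
\[
Q(u):=\inf\Big\{\liminf_{i\to\infty}\int_Xg_{w_i}\,d\mu:\ w_i\in N^{1,1}(X)+\R,\ w_i\ge u\text{ a.e.},\ w_i\to u\text{ in }L^1\Big\}.
\]
By \eqref{eq:lsc}, $Q(u)\ge\|Du\|(X)$. If the infimum is finite, a diagonal sequence attains it.

\section{Preliminary results}\label{sec:prelim}

The first lemma is proved for PI spaces in \cite{HaKi}; the argument needs only \eqref{eq:minmax}.

\begin{lemma}\label{lem:increasing}
If $A_1\subset A_2\subset\ldots$, then $\capa^\kappa(\bigcup_jA_j)=\lim_j\capa^\kappa(A_j)$. In particular, $\capa^\kappa$ is countably subadditive.
\end{lemma}
\begin{proof}
We may assume that the limit is finite. Take $v_j\ge0$ admissible for $A_j$ with $\|v_j\|_\kappa<\capa^\kappa(A_j)+2^{-j}\eps$, and let $z_j:=\max\{v_1,\ldots,v_j\}$. Since $\min\{z_{j-1},v_j\}$ is admissible for $A_{j-1}$, \eqref{eq:minmax} gives
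\[
\|z_j\|_\kappa\le\|z_{j-1}\|_\kappa+\|v_j\|_\kappa-\capa^\kappa(A_{j-1}).
\]
By induction $\|z_j\|_\kappa\le\capa^\kappa(A_j)+(1-2^{-j})\eps$. The $z_j$ increase in $L^1$ to a function that is admissible for the union, and we conclude by lower semicontinuity. Finite subadditivity is obvious, so the last claim follows.
\end{proof}

\begin{lemma}
The set function $\cG$ is an outer measure for which Borel sets are measurable. Its null sets are the polar sets.
\end{lemma}
\begin{proof}
Only the measurability needs proof. Let $\dist(A,B)>0$ and take an $L$-Lipschitz $\eta\colon X\to[0,1]$ with $\eta=1$ near $A$ and $\eta=0$ near $B$. If $v$ is admissible for $A\cup B$, then $\eta v$ and $(1-\eta)v$ are admissible for $A$ and $B$. By \eqref{eq:leibniz}, $\capa^\kappa(A)+\capa^\kappa(B)\le\capa^{\kappa+2L}(A\cup B)$. Let $\kappa\to\infty$ and apply Carath\'eodory's criterion.
\end{proof}

\begin{lemma}\label{lem:quasiopen}
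If $U$ is quasiopen, $v\in\BV(X)$ and $v\ge1$ a.e. in $U$, then $\capa^\kappa(U)\le\|v\|_\kappa$. In particular, quasiopen sets of measure zero are polar, and an inequality between quasicontinuous functions that holds a.e. holds q.e.
\end{lemma}
\begin{proof}
If $U\cup G$ is open and $z\ge0$ is admissible for $G$, then $|v|+z$ is admissible for $U$. We can make $\|z\|_\kappa$ arbitrarily small.
\end{proof}

Next we adapt Fuglede's construction of the quasiclosure \cite{Fug}.

\begin{lemma}\label{lem:closure}
For every measurable set $E$ there is a quasiclosed Borel set $E^\vee$ with $\mu(E\setminus E^\vee)=0$, such that $E^\vee\setminus F$ is polar for every quasiclosed $F$ with $\mu(E\setminus F)=0$.
\end{lemma}
\begin{proof}
The family of all such $F$ is closed under countable intersections. Hence it has a member $F_0$ that minimizes $\capa(F\cap V)$ for all $V\in\mathcal V$ simultaneously. Let $F$ be another member, and take an open $G$ such that $\capa(G)<\eps$ and $F\setminus G$ is closed. If $V\in\mathcal V$ does not meet $F\setminus G$, then $\capa(F_0\cap V)\le\capa(F\cap V)<\eps$. The complement of $F\setminus G$ is an increasing union of such $V$, so $\capa(F_0\setminus F)\le\eps$ by Lemma \ref{lem:increasing}. Finally, $F_0$ is the union of an $F_\sigma$ set and a polar set, and we let $E^\vee$ be the former.
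\end{proof}

\begin{definition}\label{def:boundary}
For a measurable set $E$, let $E^\wedge:=X\setminus(X\setminus E)^\vee$ and $\pq E:=E^\vee\setminus E^\wedge$. For a measurable function $u$, let
\[
u^\vee(x):=\sup\{t\in\mathbb Q:\ x\in\{u>t\}^\vee\},\qquad u^\wedge:=-(-u)^\vee,\qquad S_u:=\{u^\wedge<u^\vee\}.
\]
\end{definition}

Up to polar sets, $E\mapsto E^\vee$ is monotone, and $E^\wedge\subset E^\vee$ by Lemma \ref{lem:quasiopen}. Monotonicity gives, for each $t\in\R$ and up to polar sets,
\begin{equation}\label{eq:levels}
\{u^\vee>t\}\subset\{u>t\}^\vee\subset\{u^\vee\ge t\},\qquad
\{u^\wedge>t\}\subset\{u>t\}^\wedge\subset\{u^\wedge\ge t\}.
\end{equation}
In particular $u^\wedge\le u^\vee$ q.e. Using the quasiclosed sets $\{w\ge t\}$ in Lemma \ref{lem:closure}, we also see that
\begin{equation}\label{eq:majorant}
\text{if $w$ is quasicontinuous and $w\ge u$ a.e., then $w\ge u^\vee$ q.e.}
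\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $v\in\BV(X)+\R$ with $0\le v\le1$, and suppose that $v=1$ a.e. in an open set $U$ containing a compact set $K$. Then $v$ has a recovery sequence that equals $1$ in $K$.
\end{lemma}
\begin{proof}
Take a recovery sequence $(f_i)$ and a Lipschitz $\eta\colon X\to[0,1]$ supported in $U$ with $\eta=1$ in $K$. The functions $f_i':=1-(1-\eta)(1-f_i)$ converge to $v$ in $L^1$, and $\lip f_i'\le\lip f_i+(1-f_i)\lip\eta$. The last term tends to $0$ in $L^1$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $E\in\cE$ and $v\in\BV(X)$ with $0\le v\le1$. Then $a:=(1-v)\chi_E$ and $b:=(1-v)\chi_{X\setminus E}$ satisfy $\|Da\|+\|Db\|\le\|Dv\|+2P_E$.
\end{lemma}
\begin{proof}
For a recovery sequence $(f_i)$ for $E$, \eqref{eq:leibniz} gives
\[
\|D(f_i(1-v))\|+\|D((1-f_i)(1-v))\|\le\|Dv\|+2\lip f_i\,\mu.
\]
Integrate against bounded continuous $\zeta\ge0$ and use \eqref{eq:lsc} and \eqref{eq:weak}.
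\end{proof}

One inequality in the representation formula holds without exception.

\begin{proposition}\label{prop:lower}
For $E\in\cE$ and Borel $A\subset X$ we have $2P(E,A)\le\cG(A\cap\pq E)$. For $A=X$ this holds for every measurable $E$ with $\mu(E)<\infty$.
\end{proposition}

In particular, $P_E$ is concentrated on $\pq E$ and vanishes on polar Borel sets.

\begin{proof}
We may assume that $A$ is closed and $\cG(A\cap\pq E)<\infty$. For each $i\in\N$ we can choose an open set $G\supset A\cap\pq E$ and a function $0\le v_i\le1$ such that $v_i=1$ a.e. in $G$,
\[
\|v_i\|_i<\cG(A\cap\pq E)+1/i,
\]
and the sets $F:=E^\vee\setminus G$ and $F':=(X\setminus E)^\vee\setminus G$ are closed. Define $a_i,b_i$ from $v_i$ as in Lemma \ref{lem:split}. In the open set $X\setminus F$ we have $a_i=0$ and $b_i=1-v_i$ a.e., and in $X\setminus F'$ the roles are reversed. These two sets cover $A$, so $\|Da_i\|+\|Db_i\|=\|Dv_i\|$ on $A$. Using Lemma \ref{lem:split} outside $A$ (this is not needed if $A=X$), we get
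\[
\|Da_i\|(X)+\|Db_i\|(X)\le\|Dv_i\|(X)+2P(E,X\setminus A).
\]
Since $v_i\to0$ in $L^1$, lower semicontinuity gives $2P(E,X)\le\cG(A\cap\pq E)+2P(E,X\setminus A)$.
\end{proof}

\section{The wall measure}\label{sec:walls}

First we isolate the part of a boundary that cannot be pushed outward.

\begin{proposition}\label{prop:dichotomy}
For every $E\in\cE$ there is a Borel set $Z_E$ such that
\begin{enumerate}[(a)]
\item every recovery sequence for $E$ satisfies $\int_{Z_E}f_i\,dP_E\to0$;
\item some recovery sequence for $E$ satisfies $f_i\to1$ $P_E$-a.e. in $X\setminus Z_E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda$ be the set of strong limits in $L^2(P_E)$ of recovery sequences for $E$. It is closed, by a diagonal argument. By the convexity of $\lip$ and by \eqref{eq:lsc}, convex combinations of recovery sequences, and of the tails of one recovery sequence, are again recovery sequences. Hence $\Lambda$ is convex, and by Mazur's lemma it contains all weak cluster points of recovery sequences. In particular it is nonempty.

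Take a dense sequence $(h_k)$ in $\Lambda$, and let $h:=\sum_k2^{-k}h_k\in\Lambda$ and $Z_E:=\{h=0\}$. All elements of $\Lambda$ are nonnegative, so they all vanish $P_E$-a.e. in $Z_E$. Now (a) follows by weak compactness.

Let $(f_i)$ be a recovery sequence converging to $h$. For all but countably many $\delta\in(0,1)$ the sets $\{f_i=\delta\}$ are $\mu$-negligible, and then
\[
\lip f_i=\lip\min\{f_i,\delta\}+\lip\max\{f_i,\delta\}\quad\text{a.e.}
\]
By \eqref{eq:lsc}, the integrals of the two terms have lower limits at least $\delta P(E,X)$ and $(1-\delta)P(E,X)$. Therefore $\min\{f_i/\delta,1\}$ is a recovery sequence, and $\min\{h/\delta,1\}\in\Lambda$. Letting $\delta\to0$ we get $\chi_{X\setminus Z_E}\in\Lambda$, and (b) follows by passing to a subsequence.
\end{proof}

We will also use (a) in the following form.

\begin{lemma}\label{lem:stuck}
Let $E\in\cE$ and $0<\delta<1$. Suppose that $0\le v_i\le1$, $v_i\to\chi_E$ in $L^1$, $\|Dv_i\|(X)\to P(E,X)$, and $v_i\ge\delta$ a.e. in open sets $U_i$. Then $P(E,Z_E\cap U_i)\to0$.
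\end{lemma}
\begin{proof}
Let $z_i:=\min\{v_i/\delta,1\}$. Then $z_i\to\chi_E$ in $L^1$, and $\|Dz_i\|(X)\to P(E,X)$ by \eqref{eq:minmax} and \eqref{eq:lsc}, as in the previous proof. Let $K_i\subset Z_E\cap U_i$ be arbitrary compact sets. Applying Lemma \ref{lem:cutoff} to each $z_i$, we obtain a recovery sequence for $E$ with $f_i=1$ in $K_i$. Thus $P(E,K_i)\to0$, and the claim follows by inner regularity.
\end{proof}

The next theorem is the main step of the paper.

\begin{theorem}\label{thm:walls}
There are sets $E_k\in\cE$ and numbers $c_k>0$ such that the measure
\begin{equation}\label{eq:omega}
\omega:=\sum_{k=1}^\infty c_kP_{E_k}|_{Z_{E_k}}
\end{equation}
is finite, and $P_E|_{Z_E}\ll\omega$ for every $E\in\cE$.
\end{theorem}
\begin{proof}
Let $\Phi$ be the countable family of functions $\min\{1,k\dist(\cdot,X\setminus V)\}$ with $k\in\N$ and $V\in\mathcal V$. For any finite Borel measure $\nu$, the closure of $\Phi$ in $L^1(\nu)$ contains the characteristic functions of all Borel sets. Write $m_\varphi(E):=\int_X\varphi\,dP_E$. For $\varphi\in\Phi$ and $n\in\N$, let $\cE(\varphi,n)$ consist of those $E\in\cE$ for which
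\begin{enumerate}[(i)]
\item $\int_X\varphi f\,dP_E\le m_\varphi(E)/8$ for every Lipschitz $f\colon X\to[0,1]$ with $\|f-\chi_E\|_{L^1}<1/n$ and $\int_X\lip f\,d\mu<P(E,X)+1/n$;
\item $m_\varphi(F)>m_\varphi(E)/2$ for every $F\in\cE$ with $\mu(E\Delta F)<1/n$.
\end{enumerate}
Since $L^1(X)$ is separable, each $\cE(\varphi,n)$ is separable for the pseudometric
\[
\min\{1,\mu(E\Delta F)\}+|P(E,X)-P(F,X)|+|m_\varphi(E)-m_\varphi(F)|.
\]
Choose a sequence $(F_k)\subset\cE$ that contains a dense subset of each $\cE(\varphi,n)$, and let
\[
\omega_0:=\sum_{k=1}^\infty\frac{2^{-k}}{1+P(F_k,X)}P_{F_k}.
\]
We claim that $P_E|_{Z_E}\ll\omega_0$ for all $E\in\cE$.

Suppose instead that $A\subset Z_E$ is a Borel set with $\omega_0(A)=0<P(E,A)$. Take $\varphi\in\Phi$ so close to $\chi_A$ in $L^1(P_E)$ that
\begin{equation}\label{eq:phi}
m:=m_\varphi(E)>0\quad\text{and}\quad\int_{X\setminus A}\varphi\,dP_E<m/8.
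\end{equation}
Condition (ii) holds for large $n$ by \eqref{eq:lsc}. If (i) failed for all $n$, we would get a recovery sequence with $\int_X\varphi f_n\,dP_E>m/8$, contrary to \eqref{eq:phi} and Proposition \ref{prop:dichotomy}(a). Both conditions become weaker as $n$ grows, so $E\in\cE(\varphi,n)$ for some $n$. Hence there is $F=F_k\in\cE(\varphi,n)$ with
\[
\mu(E\Delta F)<1/n,\qquad|P(E,X)-P(F,X)|<1/n,\qquad m_\varphi(F)<2m.
\]
Note that $P(F,A)=0$.

Take recovery sequences $(e_i)$ for $E$ and $(f_i)$ for $F$. We may assume that $e_i\to e$ weakly in $L^2(P_F)$ and $f_i\to f$ weakly in $L^2(P_E)$. For large $i$, condition (i) for $E$ applies to $f_i$, and condition (i) for $F$ applies to $e_i$. Thus
\[
\int_X\varphi f\,dP_E\le m/8\quad\text{and}\quad\int_X\varphi e\,dP_F\le m/4.
\]
We have $f_i\chi_E\to\chi_{E\cap F}$ in $L^1$, and $\|D(f_i\chi_E)\|\le f_iP_E+\lip f_i\,\mu$ by \eqref{eq:leibniz}. Using \eqref{eq:lsc} and \eqref{eq:weak}, and then exchanging the roles of the two sets, we obtain
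\[
P_{E\cap F}\le fP_E+P_F\quad\text{and}\quad P_{E\cap F}\le eP_F+P_E.
\]
We use the first inequality on $A$ and the second on $X\setminus A$. This gives
\[
m_\varphi(E\cap F)\le\int_X\varphi f\,dP_E+\int_X\varphi e\,dP_F+\int_{X\setminus A}\varphi\,dP_E<m/2.
\]
Since $\mu(E\Delta(E\cap F))<1/n$, this contradicts (ii). The claim is proved.

We finish with the Halmos--Savage argument \cite{HS}. Let $D_E$ be the set where the density of $P_E|_{Z_E}$ with respect to $\omega_0$ is positive. Choose a sequence $(E_k)$ that maximizes $\omega_0(\bigcup_kD_{E_k})$. Then $\omega_0(D_E\setminus\bigcup_kD_{E_k})=0$ for every $E$, and we can take $c_k:=2^{-k}/(1+P(E_k,X))$.
\end{proof}

From now on $\omega$ is the measure \eqref{eq:omega}. By Proposition \ref{prop:lower}, it vanishes on polar Borel sets.

\section{Representation of the perimeter}\label{sec:representation}

\begin{lemma}\label{lem:upper}
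Let $E\in\cE$ and $T:=X\setminus(Z_E\cup Z_{X\setminus E})$. Then $P_E|_T=\frac12\cG|_R$ for a Borel set $R\subset T$.
\end{lemma}
\begin{proof}
Let $(f_i)$ and $(f_i')$ be given by Proposition \ref{prop:dichotomy}(b) for $E$ and $X\setminus E$, and let $v_i:=f_i+f_i'-1$. Then $v_i\to0$ in $L^1$, and the set $R:=\{x\in T:\ v_i(x)\to1\}$ satisfies $P(E,T\setminus R)=0$.

Let $K$ be closed, let $\eta\colon X\to[0,1]$ be Lipschitz with $\eta=1$ in $K$, and let $0<s<1$. For $i\ge N$, the continuous function $\eta v_i/s$ is admissible for
\[
R_N:=\{x\in R\cap K:\ v_j(x)>s\text{ for all }j\ge N\}.
\]
Since $\lip(\eta v_i)\le\eta(\lip f_i+\lip f_i')+|v_i|\lip\eta$, \eqref{eq:weak} gives $s\capa^\kappa(R_N)\le2\int_X\eta\,dP_E$. Let $N\to\infty$ using Lemma \ref{lem:increasing}, and then let $s\to1$, $\kappa\to\infty$ and $\eta\searrow\chi_K$. We get $\cG(R\cap K)\le2P(E,K)$.

The choice $K=X$ shows that $\cG|_R$ is finite, so $\cG|_R\le2P_E|_R$ by inner regularity. The opposite inequality follows from Proposition \ref{prop:lower}.
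\end{proof}

On $Z_E$ the formula always fails.

\begin{lemma}\label{lem:strict}
If $E\in\cE$ and $K$ is a compact set with $\cG(K)\le2P(E,K)$, then $P(E,K\cap Z_E)=0$.
\end{lemma}
\begin{proof}
Take $0\le v_i\le1$ admissible for $K$ with $\|v_i\|_i<\cG(K)+1/i$, and define $a_i,b_i$ as in Lemma \ref{lem:split}. They vanish a.e. near $K$, and so
\[
\|Da_i\|(X)+\|Db_i\|(X)\le\|Dv_i\|(X)+2P(E,X\setminus K)\le2P(E,X)+1/i.
\]
By \eqref{eq:lsc}, both terms on the left tend to $P(E,X)$. Now apply Lemma \ref{lem:stuck} to the functions $1-b_i$, which equal $1$ a.e. near $K$.
\end{proof}

To identify $R_E$ we need to approximate sets from above.

\begin{proposition}\label{prop:sets}
Let $E\in\cE$. The sequence in Proposition \ref{prop:dichotomy}(b) satisfies
\begin{equation}\label{eq:inside}
\limsup_{i\to\infty}\int_E\lip f_i\,d\mu\le P(E,Z_E)=\lim_{i\to\infty}\int_X(1-f_i)\,dP_E.
\end{equation}
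If $P(E,Z_E)=0$, then $Q(\chi_E)=P(E,X)$.
\end{proposition}
\begin{proof}
The equality in \eqref{eq:inside} follows from Proposition \ref{prop:dichotomy}. Since $(1-f_i)\chi_{X\setminus E}\to\chi_{X\setminus E}$ in $L^1$, \eqref{eq:lsc} and \eqref{eq:leibniz} give
\[
P(E,X)\le P(E,Z_E)+\liminf_{i\to\infty}\int_{X\setminus E}\lip f_i\,d\mu,
\]
and the inequality follows.

Suppose that $P(E,Z_E)=0$. For a Lipschitz function $\rho\colon X\to[0,1]$ let
\[
J(\rho):=\int_X\rho\,dP_E+\int_E(\rho+\lip\rho)\,d\mu.
\]
For fixed $\rho$, the Leibniz rule for $\lip$, together with \eqref{eq:inside} and \eqref{eq:weak} respectively, gives
\[
\lim_{i\to\infty}J(\rho(1-f_i))=0\quad\text{and}\quad\limsup_{i\to\infty}\|\rho f_i\|_{N^{1,1}(X)}\le J(\rho).
\]
Let $\eps>0$. Take any $i_1$ so large that $\rho_1:=1-f_{i_1}$ satisfies $J(\rho_1)<\eps/2$. Inductively we find $\rho_{k+1}:=\rho_k(1-f_{i_{k+1}})$ with
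\[
J(\rho_{k+1})<2^{-k-1}\eps\quad\text{and}\quad\|\rho_k-\rho_{k+1}\|_{N^{1,1}(X)}<2^{-k}\eps.
\]
Then $w:=f_{i_1}+\sum_k(\rho_k-\rho_{k+1})$ satisfies $\|w-f_{i_1}\|_{N^{1,1}(X)}<\eps$. Moreover $w=\lim_k(1-\rho_k)\ge0$ a.e., and $w=1$ a.e. in $E$ because $\int_E\rho_k\,d\mu\to0$. Letting $\eps\to0$ and $i_1\to\infty$, we get $Q(\chi_E)\le P(E,X)$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
For $E\in\cE$ we have $\cG(\pq E)\le Q(\chi_E)+Q(\chi_{X\setminus E})$.
\end{lemma}
\begin{proof}
Assume that the right-hand side is finite, and let $(w_i)$ and $(w_i')$ attain the two infima. The functions $v_i:=w_i+w_i'-1$ are quasicontinuous and tend to $0$ in $L^1$. By \eqref{eq:majorant} and \eqref{eq:levels}, $v_i\ge1$ q.e. in $\pq E$. Lemma \ref{lem:quasiopen}, applied to $\{v_i>s\}$ with $s\nearrow1$, gives $\capa^\kappa(\pq E)\le\|v_i\|_\kappa$. Let $i\to\infty$ and then $\kappa\to\infty$.
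\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E\in\cE$, and write the Lebesgue decomposition as $P_E=P_E|_N+h_E\omega$ with $\omega(N)=0$. By Theorem \ref{thm:walls}, $N\cap(Z_E\cup Z_{X\setminus E})$ is $P_E$-negligible. Hence Lemma \ref{lem:upper} gives \eqref{eq:main} with $R_E:=R\cap N$.

If $h_E=0$, then $Z_E$ and $Z_{X\setminus E}$ are $P_E$-negligible. Proposition \ref{prop:sets} and Lemma \ref{lem:sandwich} give $\cG(\pq E)\le2P(E,X)$. Together with Proposition \ref{prop:lower}, this yields $P_E=\frac12\cG|_{\pq E}$. In particular $\pq E\setminus N$ is polar, so $\omega(\pq E)=0$.

Finally, suppose that decompositions \eqref{eq:main} hold with a measure $\omega'$ and sets $R_E'$. By taking complements, they hold for all $E\in\cE$. Let $A$ be a Borel set with $\omega'(A)=0$. Then $P_E|_A=\frac12\cG|_{A\cap R_E'}$. Applying Lemma \ref{lem:strict} to the compact subsets of $A\cap R_E'$, we get $P(E,A\cap Z_E)=0$. Thus $\omega(A)=0$ by \eqref{eq:omega}.
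\end{proof}

For functions we obtain the following counterpart of the Federer--Vol'pert formula. Here $u^\vee-u^\wedge$ is understood to be zero outside $S_u$.

\begin{corollary}\label{cor:jump}
Let $u\in\BV(X)$ with $\omega(S_u)=0$. Then for a.e. $t\in\R$, the measure $P_{\{u>t\}}$ is singular with respect to $\omega$ and equals $\frac12\cG|_{\pq\{u>t\}}$. The set $S_u$ has $\sigma$-finite $\cG$-measure, and for every Borel set $A$ of $\sigma$-finite $\cG$-measure,
\[
\|Du\|(A)=\frac12\int_A(u^\vee-u^\wedge)\,d\cG.
\]
\end{corollary}
\begin{proof}
We have $\{u>t\}\in\cE$ for a.e. $t$. By \eqref{eq:levels}, up to polar sets,
\[
\{u^\wedge<t<u^\vee\}\subset\pq\{u>t\}\subset\{u^\wedge\le t\le u^\vee\}\subset S_u\cup\{u^\vee=t\}.
\]
Thus $\omega(\pq\{u>t\})=0$ for all but countably many $t$. The first claim follows from Proposition \ref{prop:lower} and Theorem \ref{thm:main}. A countable dense set of such levels shows that $S_u$ is $\sigma$-finite. The formula follows from \eqref{eq:coarea}, the above inclusions and Tonelli's theorem.
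\end{proof}

\section{Approximation of BV functions and thin obstacles}\label{sec:approximation}

First we pass from sets to functions.

\begin{lemma}\label{lem:staircase}
Let $u\in\BV(X)$ and $q\in L^1(\R)$ with $Q(\chi_{\{u>t\}})\le q(t)$ for a.e. $t$. Then $Q(u)\le\int_\R q\,dt$.
\end{lemma}
\begin{proof}
Let $a>1$ and $\eps>0$. For $k\in\mathbb Z$ let $I_k:=(a^{k-1},a^k)$, and denote its length by $\ell_k$. Choose $t_k,s_k\in I_k$ with
\[
\ell_kQ(\chi_{\{u>t_k\}})\le\int_{I_k}q\,dt\quad\text{and}\quad\ell_kQ(\chi_{\{u>-s_k\}})\le\int_{-I_k}q\,dt.
\]
Define
\[
u_a:=a\sum_{k\in\mathbb Z}\ell_k\chi_{\{u>t_k\}}+a^{-1}\sum_{k\in\mathbb Z}\ell_k(\chi_{\{u>-s_k\}}-1).
\]
Since $\sum_{k\le m}\ell_k=a^m$, we have $u\le u_a\le u+(a^2-1)|u|$, and both series converge absolutely in $L^1$. Replace each term by a majorant in $N^{1,1}(X)$ from the definition of $Q$, so that the errors in $L^1$ and in energy add up to less than $\eps$. The new series converge in $N^{1,1}(X)$. Their sum $w$ satisfies $w\ge u$ a.e., $\|w-u\|_{L^1}\le(a^2-1)\|u\|_{L^1}+\eps$, and $\int_Xg_w\,d\mu\le a\int_\R q\,dt+\eps$. Let $a\to1$ and $\eps\to0$.
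\end{proof}

\begin{lemma}\label{lem:min}
Let $\Om$ be open, and let $z,w_j\in N^{1,1}(\Om)$ with $w_j\to u$ in $L^1(\Om)$. Suppose that $z\ge u$ a.e., and that $g_z=0$ a.e. in $\{z=u\}$. Then $\min\{w_j,z\}\to u$ in $L^1(\Om)$, and
\[
\limsup_{j\to\infty}\int_\Om g_{\min\{w_j,z\}}\,d\mu\le\limsup_{j\to\infty}\int_\Om g_{w_j}\,d\mu.
\]
\end{lemma}
\begin{proof}
We have $|\min\{w_j,z\}-u|\le|w_j-u|$ and $g_{\min\{w_j,z\}}\le g_{w_j}+g_z\chi_{\{u<z<w_j\}}$ a.e. The integral of the last term tends to zero, since $w_j\to u$ in measure and $g_z\in L^1(\Om)$.
\end{proof}

The lower bound in Theorem \ref{thm:obstacle} holds for every $u$. We interpret $(\psi-u^\vee)_+$ as zero wherever $\psi\le u^\vee$.

\begin{proposition}\label{prop:obstaclelower}
Let $u\in\BV(X)$ and let $\psi$ be a Borel function. If $w_i\in N^{1,1}(X)$, $w_i\ge\psi$ q.e. and $w_i\to u$ in $L^1$, then
\[
\liminf_{i\to\infty}\|Dw_i\|(X)\ge\|Du\|(X)+\int_X(\psi-u^\vee)_+\,d\cG.
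\]
\end{proposition}
\begin{proof}
We may assume that the lower limit is a finite limit and that $\sum_i\|w_i-u\|_{L^1}<\infty$. Then for a.e. $t$, the sets $E:=\{u>t\}$ and $U_i:=\{w_i>t\}$ belong to $\cE$, and $\mu(U_i\Delta E)\to0$. Fix such a $t$ and let $A:=\{u^\vee<t<\psi\}$. We show that
\begin{equation}\label{eq:setobstacle}
P(E,X)+\cG(A)\le\liminf_{i\to\infty}P(U_i,X).
\end{equation}
The sets $U_i$ are quasiopen. After removing a polar set from $A$, we have $A\subset U_i\setminus E^\vee$ for all $i$.

Fix $\kappa\ge1$ and $\eps>0$. Take an open set $G$ such that $F:=E^\vee\setminus G$ is closed and some function $0\le v\le1$ with $\|v\|_\kappa<\eps$ is admissible for $G$. Let $z_i:=(\chi_{U_i}-v)_+$ and $z:=(\chi_E-v)_+$. Then $z_i\to z$ in $L^1$, and $z=0$ a.e. outside $F$.

For $r>0$ let $V_r:=\{\dist(\cdot,F)>r\}$. Take a Lipschitz $\eta\colon X\to[0,1]$ with $\eta=1$ in $V_r$ and $\eta=0$ near $F$. Then $\eta z_i\to0$, $z_i\lip\eta\to0$ and $(1-\eta)z_i\to z$ in $L^1$. By \eqref{eq:leibniz},
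\[
\|D(\eta z_i)\|(X)+\|D((1-\eta)z_i)\|(X)\le P(U_i,X)+\eps+2\int_Xz_i\lip\eta\,d\mu.
\]
Since $\eta z_i+v\ge1$ in the quasiopen set $U_i\cap V_r$, Lemma \ref{lem:quasiopen} gives $\capa^\kappa(A\cap V_r)\le\|\eta z_i\|_\kappa+\eps$. Consequently
\[
\capa^\kappa(A\cap V_r)+\|Dz\|(X)\le\liminf_{i\to\infty}P(U_i,X)+2\eps.
\]
As $r\to0$ the sets $A\cap V_r$ increase to $A$, so Lemma \ref{lem:increasing} applies. Next let $\eps\to0$, using $\|z-\chi_E\|_{L^1}<\eps$ and \eqref{eq:lsc}. Letting finally $\kappa\to\infty$, we obtain \eqref{eq:setobstacle}.

By Fatou's lemma and \eqref{eq:coarea}, the integral over $t$ of the right-hand side of \eqref{eq:setobstacle} is at most $\lim_i\|Dw_i\|(X)$. In particular $\cG(\{u^\vee<t<\psi\})<\infty$ for a.e. $t$, so $\{u^\vee<\psi\}$ has $\sigma$-finite $\cG$-measure. The result now follows from Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
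By Corollary \ref{cor:jump} and Theorem \ref{thm:walls}, almost every superlevel set $E$ of $u$ satisfies $P(E,Z_E)=0$. Proposition \ref{prop:sets} and Lemma \ref{lem:staircase} then give $Q(u)=\|Du\|(X)$. The same applies to $-u$, so $u^\wedge$ and $u^\vee$ are finite q.e. by \eqref{eq:majorant}.

Let $h:=(\psi-u^\vee)_+$ and $M:=\|Du\|(X)+\int_Xh\,d\cG$. By Proposition \ref{prop:obstaclelower}, the infimum is at least $M$, and we may assume that $M<\infty$. Like any nonnegative Borel function, $h$ is a countable sum of positive multiples of characteristic functions of Borel sets. These sets have finite $\cG$-measure, so by inner regularity we can write $h=\sum_ka_k\chi_{K_k}$ q.e., with $a_k>0$ and $K_k$ compact.

By Lemma \ref{lem:cutoff} and the definition of $\cG$, there are Lipschitz functions $\eta_k\ge\chi_{K_k}$ with $\|\eta_k\|_{L^1}$ and $\int_X\lip\eta_k\,d\mu-\cG(K_k)$ below any prescribed positive numbers. Summing $a_k\eta_k$ in $N^{1,1}(X)$ and using Lemma \ref{lem:quasiopen}, we get functions $\xi_j\in N^{1,1}(X)$ with
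\[
\xi_j\ge h\text{ q.e.},\qquad\|\xi_j\|_{L^1}<1/j,\qquad\int_Xg_{\xi_j}\,d\mu<\int_Xh\,d\cG+1/j.
\]
Let $(v_j)$ attain $Q(u)$. Take an everywhere positive $\theta\in N^{1,1}(X)$, for instance a rapidly convergent sum of Lipschitz cutoff functions. Then $y_j:=v_j+\xi_j+\theta/j$ converges to $u$ in $L^1$, and
\[
y_j>u\text{ a.e.},\qquad y_j\ge u^\vee+h=\max\{u^\vee,\psi\}\text{ q.e.},\qquad\limsup_{j\to\infty}\int_Xg_{y_j}\,d\mu\le M.
\]
Let $w_1:=y_1$ and $w_i:=\min\{w_{i-1},y_{j(i)}\}$. If $j(i)$ grows fast enough, then by Lemma \ref{lem:min} the decreasing sequence $(w_i)$ has all the same properties. Thus it attains the infimum, which equals $M$.

As in \cite{CCM}, the sharp energy bound forces pointwise convergence. The function $w:=\inf_iw_i$ agrees q.e. with a Borel function, and $w-u^\vee\ge h$ q.e. Proposition \ref{prop:obstaclelower} with the obstacle $w$ gives $\int_X(w-u^\vee)\,d\cG\le\int_Xh\,d\cG<\infty$. Hence $w=u^\vee+h$ q.e.
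\end{proof}

\begin{corollary}\label{cor:equivalence}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\omega=0$;
\item $Q(u)=\|Du\|(X)$ for every $u\in\BV(X)$;
\item $P(E,X)=\frac12\cG(\pq E)$ for every measurable set $E$ with $\mu(E)<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
We just saw that (i) implies (ii). Assume (ii). If $P(E,X)<\infty$, apply it to $\pm\chi_E$ and use Lemma \ref{lem:sandwich} to get $\cG(\pq E)\le2P(E,X)$. The opposite inequality always holds by Proposition \ref{prop:lower}, so we get (iii). If (iii) holds, the same proposition shows that $P_E=\frac12\cG|_{\pq E}$ for all $E\in\cE$. Then $\omega=0$ by the last claim of Theorem \ref{thm:main}.
\end{proof}

\section{Applications to PI spaces and RCD spaces}\label{sec:applications}

In a PI space, we denote by $I_E$ the set of density points of $E$, by $\partial^*E$ the set where both $E$ and its complement have positive upper density, and by $\overline u$ the upper approximate limit of $u$. The measure $\cH$ is the Hausdorff measure with gauge $\mu(B(x,r))/r$. The capacity $\rcapa_1(A,D)$ is the infimum of $\int_Xg_w\,d\mu$ over $w\in N^{1,1}(X)$ with $w\ge1$ q.e. in $A$ and $w=0$ outside $D$. We use the following known results.
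\begin{enumerate}[(1)]
\item The capacity $\capa$ is comparable to the Sobolev $1$-capacity, and the polar sets are the $\cH$-negligible sets \cite{HaKi}. In particular, Newton-Sobolev functions can be changed on polar sets. Sets of $\sigma$-finite $\cH$-measure are $\mu$-negligible.
\item For $E\in\cE$, the measure $P_E$ is comparable to $\cH|_{\partial^*E}$ \cite{A,AMP}.
\item A quasiopen set has density one at q.e. point of the set, and for $u\in\BV(X)$ the sets $\{\overline u\ge t\}$ are quasiclosed; see \cite[Section 2]{L} and the references there.
\item If $\chi_E\in\BV(X)$, then $Q(\chi_E)\le C_aP(E,X)$, where $C_a$ depends only on the doubling and Poincar\'e constants. This is \cite[Theorem 4.16]{L} with $D=U=X$.
\item If $\Om$ is open, $\mu(\Om)<\infty$ and $u\in\BV(\Om)$, then there are $z_i\in N^{1,1}(\Om)$ with $z_i\ge\overline u$ and $z_i\to\overline u$ everywhere in $\Om$ \cite[Theorem 1.2]{L}.
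\end{enumerate}

For $u\in\BV(X)$ we have $u^\vee=\overline u$ q.e. Indeed, the quasiclosed set $\{\overline u\ge t\}$ contains almost all of $\{u>t\}$, so $u^\vee\le\overline u$ q.e. Conversely, $u\le t$ a.e. in the quasiopen set $X\setminus\{u>t\}^\vee$, and so $\overline u\le t$ q.e. there by (3). Thus Definition \ref{def:boundary} gives the usual notions.

\begin{proof}[Proof of Theorem \ref{thm:PI}]
By \eqref{eq:omega} and (2), we can take $W:=\bigcup_k(Z_{E_k}\cap\partial^*E_k)$. Outside $W$ we have $P_E=\frac12\cG|_{R_E}$. By (1) and (2), the sets $R_E\setminus W$ and $\partial^*E\setminus W$ then differ by a polar set. This proves (a).

Let $E\in\cE$, let $(f_i)$ be as in Proposition \ref{prop:sets}, and let $r_i:=(1-f_i)\chi_E$. Then $\chi_E\le f_i+r_i$ and $r_i\to0$ in $L^1$. By \eqref{eq:leibniz}, \eqref{eq:inside} and Theorem \ref{thm:walls},
\[
\limsup_{i\to\infty}\|Dr_i\|(X)\le2P(E,Z_E)\le2P(E,W).
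\]
By (4) and Lemma \ref{lem:staircase}, $Q(r_i)\le C_a\|Dr_i\|(X)$. Hence $Q(\chi_E)\le P(E,X)+2C_aP(E,W)$. Another application of Lemma \ref{lem:staircase} gives
\begin{equation}\label{eq:PIQ}
Q(u)\le\|Du\|(X)+2C_a\|Du\|(W)\quad\text{for all }u\in\BV(X).
\end{equation}

To prove (b), let $0\le z\le1$ be a test function for $\rcapa_1(I_E,D)$, and let $w_j\ge0$ attain $Q(\chi_E)$. By \eqref{eq:majorant}, the functions $\min\{w_j,z\}$ are also test functions. Since $g_z=0$ a.e. in $\{z=\chi_E\}$, the claim follows from Lemma \ref{lem:min} and \eqref{eq:PIQ}.

To prove (c), exhaust $\Om$ by open sets $\Om_1\Subset\Om_2\Subset\ldots\Subset\Om$. Take Lipschitz functions $0\le\eta_k\le1$ that equal $1$ in $\Om_k$ and have compact support in $\Om_{k+1}$, and let $\eta_k:=0$ for $k\le0$. The functions $\varphi_k:=\eta_k-\eta_{k-1}$, $k\in\N$, form a partition of unity. The functions $\theta_k:=\eta_{k+1}-\eta_{k-2}$ equal $1$ near the support of $\varphi_k$, and $\sum_k\theta_k\le3$.

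Let $u_k:=\theta_ku\in\BV(X)$. Since $\mu(W)=0$, we have $\|Du_k\|(W)\le\int_{W\cap\Om}\theta_k\,d\|Du\|$. Let $(v_{k,j})_j$ attain $Q(u_k)$. By \eqref{eq:PIQ}, and by \eqref{eq:lsc} with $\zeta=1-\varphi_k$,
\[
\limsup_{j\to\infty}\int_X\varphi_kg_{v_{k,j}}\,d\mu\le\int_\Om\varphi_k\,d\|Du\|+2C_a\int_{W\cap\Om}\theta_k\,d\|Du\|.
\]
Let $y:=\sum_k\varphi_kv_{k,j(k)}$. Differentiating along curves and using $\sum_k\varphi_k=1$, we get
\[
g_y\le\sum_k\varphi_kg_{v_{k,j(k)}}+\sum_k|v_{k,j(k)}-u_k|\lip\varphi_k\quad\text{a.e. in }\Om.
\]
Choosing the indices $j(k)$ larger and larger, we obtain $y_j\in N^{1,1}(\Om)$ with $y_j\to u$ in $L^1(\Om)$, $y_j\ge\overline u$ q.e., and
\[
\limsup_{j\to\infty}\int_\Om g_{y_j}\,d\mu\le\|Du\|(\Om)+6C_a\|Du\|(W\cap\Om).
\]
By (1) we may assume that $y_j\ge\overline u$ everywhere. With $z_i$ as in (5), let $w_0:=y_1+1$ and
\[
w_i:=\min\{w_{i-1},\ z_i+1/i,\ y_{j}+1/j\},
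\]
where $j$ depends on $i$. This sequence decreases everywhere to $\overline u$. If $j$ is chosen large enough at each step, the remaining claims follow from Lemma \ref{lem:min}.
\end{proof}

The set $W$ may be dense, and its $\cH$-measure may be infinite.

\begin{example}\label{ex:line}
Let $(q_k)$ be any sequence of distinct points in $X=\R$, and let $d\mu=\rho\,dx$ with $\rho:=1+\sum_k2^{-k}\chi_{(q_k,\infty)}$. This is a PI space. Up to null sets, each $E\in\cE$ is a finite union of intervals. At an endpoint $x$, an approximating function can make its transition on either side of $x$, whereas a test function for $\cG(\{x\})$ must descend on both sides. Thus
\[
P(E,\{x\})=\min\{\rho(x-),\rho(x+)\}\quad\text{and}\quad\cG(\{x\})=\rho(x-)+\rho(x+).
\]
By Theorem \ref{thm:main}, $W=\{q_k:k\in\N\}$. In the same way, the walls in the example of \cite[Section 6]{L} are the two jump points of the weight.
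\end{example}

In an $\RCD(K,\infty)$ space we need only the following properties of the heat semigroup $H_t$, see \cite{AGS,AGMR} and \cite[Section 4]{S}. It is given by probability kernels that are absolutely continuous and symmetric with respect to $\mu$. It is a strongly continuous contraction semigroup on $L^1(X)$, it maps bounded Borel functions to Lipschitz functions, and
\begin{equation}\label{eq:BE}
\lip H_tf\le e^{-Kt}H_t\lip f\quad\text{for bounded Lipschitz }f.
\end{equation}
Such commutation inequalities were used to study boundaries in \cite{AF,BPS}.

\begin{proof}[Proof of Theorem \ref{thm:nowalls}]
Let $X$ be an $\RCD(K,\infty)$ space, let $E\in\cE$, and let $v_t:=H_t\chi_E$. Apply \eqref{eq:BE} to a recovery sequence for $E$. By symmetry, \eqref{eq:lsc} and \eqref{eq:weak}, we get
\begin{equation}\label{eq:heat}
\|Dv_t\|(U)\le e^{-Kt}\int_XH_t\chi_U\,dP_E\quad\text{for every open set }U.
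\end{equation}
Taking $U=X$, we see that $\|Dv_t\|(X)\to P(E,X)$ as $t\to0$. Since $v_t$ is continuous, Lemma \ref{lem:stuck} shows that $v_t\to0$ in $P_E$-measure on $Z_E$.

Now let $0<\delta<1$ and $U=\{v_t>\delta\}$. Then $H_t\chi_U\le\min\{1,v_{2t}/\delta\}$. For $s>\delta$ the perimeter of $\{v_t>s\}$ is concentrated on $U$, so $\|D\max\{v_t,\delta\}\|(X)\le\|Dv_t\|(U)$ by \eqref{eq:coarea}. By \eqref{eq:lsc} and \eqref{eq:heat},
\[
(1-\delta)P(E,X)\le\liminf_{t\to0}\int_X\min\{1,v_{2t}/\delta\}\,dP_E\le P(E,X\setminus Z_E).
\]
Letting $\delta\to0$ we get $P(E,Z_E)=0$. Hence $\omega=0$.

Next let $X$ be a PI space whose group $\Gamma$ of measure-preserving isometries acts transitively. Since $X$ is proper, $\Gamma$ is locally compact and second countable. Let $m$ be a Haar measure on it. As $\mu(W)=0$, Fubini's theorem gives $m(\{\gamma:\gamma x\in W\})=0$ for some $x\in X$. Right translations preserve $m$-negligible sets, so by transitivity this holds for every $x$. Integrating with respect to $\omega$, we find $\gamma\in\Gamma$ with $\gamma_\#\omega(W)=0$.

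The perimeter and $\cG$ are invariant under $\gamma$, so decompositions \eqref{eq:main} also hold with $\gamma_\#\omega$. Hence $\omega\ll\gamma_\#\omega$ by Theorem \ref{thm:main}, and $\omega(X)=\omega(W)=0$.
\end{proof}

\end{document}
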